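\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\boxi}{\ensuremath{\mathrm{box}}}

\begin{document}

\title{Boxicity of Leaf Powers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The boxicity $\boxi(G)$ of a graph $G$ is the least dimension in which $G$ can
be realized as an intersection graph of axis-parallel boxes. A $k$-leaf power
is a graph obtained from the leaves of a tree by joining every two that lie
within distance $k$. Chandran, Francis and Mathew proved that the largest
boxicity of a $k$-leaf power is exactly $k-1$, for every $k\geq 2$. We give a
short, self-contained proof of both halves of this theorem. For the upper
bound, a suitable order on the leaves lets one formula supply all $k-1$
coordinates. For the lower bound, a single count of the coordinate directions
replaces the original induction and its case analysis.
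\end{abstract}

\section{Introduction}
An \emph{$m$-box} is a product of $m$ nonempty closed real intervals. An
\emph{$m$-box representation} of a graph $G$ assigns an $m$-box $f(u)$ to each
vertex $u$, so that distinct vertices are adjacent exactly when their boxes
meet. The least positive $m$ for which one exists is the \emph{boxicity} of
$G$, written $\boxi(G)$. By repeating a coordinate, one also obtains a
representation in every higher dimension.

The parameter is due to Roberts \cite{Roberts}. It is at most 2 on outerplanar
graphs \cite{Scheiner} and at most 3 on planar graphs \cite{Thoma}, and it
never exceeds the treewidth by more than 2 \cite{CS}. On the other hand, it is
unbounded on split graphs \cite{CozRob}, and hence on chordal graphs.

\subsection{Leaf powers}
The \emph{$k$-leaf power} of a tree $T$ is the graph on the leaves of $T$ in
which two leaves are adjacent when their distance in $T$ is at most $k$.
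Nishimura, Ragde and Thilikos \cite{NRT} defined these graphs with a view to
reconstructing evolutionary trees. Chandran, Francis and Mathew \cite{CFM}
proved that, for every $k\geq 2$, all $k$-leaf powers have boxicity at most
$k-1$ and some have boxicity exactly $k-1$. Their examples are powers of trees,
which are strongly chordal \cite{DD,Ray}. Thus boxicity is unbounded even on
strongly chordal graphs.

The upper bound in \cite{CFM} is first proved for powers of trees, using two
kinds of interval graphs. It is then transferred to leaf powers through
critical clique graphs and a theorem of Dom et al.\ on Steiner powers. The
lower bound uses two families of subdivided stars of recursively defined sizes.
The first family is treated by an induction in steps of two, involving
asteroidal triples, the Helly property and two cases. A further argument
reduces the second family to the first. The same authors use a related
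induction for chordal bipartite graphs in \cite{CFM2}. We know of no other
proof of the theorem.

\subsection{Our results}
We reprove the theorem in full (Theorem \ref{upper} and Corollary \ref{tight}),
along with the tight bound $\boxi(T^k)\leq k+1$ of \cite{CFM} for powers of
trees (Corollary \ref{treeupper} and Theorem \ref{treetight}). The proofs use
no outside result.

The intervals in our upper bound are taken from \cite{CFM}. What is new is the
order of traversal: at each vertex we visit the leaf children first. The
intervals then represent a leaf power directly, so the second kind of interval
graph, the critical cliques and the Steiner powers are no longer needed.

The main simplification is in the lower bound. As in \cite{CFM}, the example is
a power of a subdivided star, but the argument is different. Given a
representation in too few dimensions, we label each leg of the star from a
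finite set and show that no two legs can have the same label. This also reduces
the number of legs used for the $k$-th power from more than $k!$ to $2^{O(k)}$.

Two ingredients are classical. Lemma \ref{order} is a form of the basic
property of interval orders \cite{Fishburn}; see \cite{CozRob,CaoSeb} for
the use of these orders in studying boxicity. Our labels adapt the idea of
labelling a vertex of an arc-coloured digraph by the set of colours on its
outgoing arcs, which is familiar from work on shift graphs and arc colourings
\cite{EH,HE}.

\section{Definitions and notations}
All graphs are finite and simple. A \emph{leaf} of a tree $T$ is a vertex of
degree at most 1, and $d(u,v)$ is the distance between $u$ and $v$ in $T$. The
\emph{$k$-th power} $T^k$ is the graph on $V(T)$ in which distinct vertices
$u,v$ are adjacent when $d(u,v)\leq k$.

\begin{lemma}\label{pendant}
For every tree $T$ and every $k\geq 1$, the graph $T^k$ is a $(k+2)$-leaf
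power.
\end{lemma}
\begin{proof}
This is trivial if $T$ has one vertex. Otherwise, attach a new pendant vertex
$u'$ to each vertex $u$ of $T$. The new vertices are exactly the leaves of the
resulting tree, and distinct leaves $u',v'$ are at distance $d(u,v)+2$.
\qed
\end{proof}

A \emph{direction} in $\mathbb{R}^m$ is one of the $2m$ signed standard basis
vectors $\pm e_1,\ldots,\pm e_m$. For boxes $X,Y$ and a direction $\sigma$, we
write $X<_\sigma Y$ if $\sigma\cdot x<\sigma\cdot y$ for all $x\in X$ and
$y\in Y$. Two boxes $X,Y$ are disjoint exactly when their intervals in some
coordinate are disjoint, that is, when $X<_\sigma Y$ for some direction
$\sigma$.

\begin{lemma}\label{order}
If $X<_\sigma Y$, $Y'<_\sigma Z$ and $Y\cap Y'\neq\emptyset$, then
$X\cap Z=\emptyset$.
\end{lemma}
\begin{proof}
Take $y\in Y\cap Y'$. Then $\sigma\cdot x<\sigma\cdot y<\sigma\cdot z$ for all
$x\in X$ and $z\in Z$.
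\qed
\end{proof}

\section{Boxicity of leaf powers and tree powers}
\subsection{An upper bound}
Let $k\geq 2$ and let $G$ be the $k$-leaf power of a tree $T$. If every vertex
of $T$ is a leaf, then $G$ is $K_1$ or $K_2$ and has boxicity 1. So we may
assume that $T$ is rooted at a non-leaf vertex $r$. Let $p(x)$ be the parent of
$x$, with $p(r)=r$, and let $p^i$ be the $i$-th iterate of $p$, with
$p^0(x)=x$.

Traverse $T$ depth-first from $r$, \emph{visiting the leaf children of each
vertex before its other children}. Name the leaves $1,2,3,\ldots$ in the order
of their visits. The leaves in the subtree rooted at a vertex $x$ then form a
set of consecutive integers $s(x),\ldots,t(x)$, which we call the \emph{block}
of $x$.

\medskip
\noindent\textbf{Construction of the boxes:} Give each leaf $u$ the box
$f(u)=f_1(u)\times\cdots\times f_{k-1}(u)$, where
\[
f_i(u)=\bigl[\,s(p^i(u)),\ t(p^{k-1-i}(u))\,\bigr].
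\]
The blocks of $p^i(u)$ and $p^{k-1-i}(u)$ both contain $u$, so $u\in f_i(u)$.

\begin{lemma}\label{disjoint}
Let $u<v$ be leaves at distances $\alpha$ and $\beta$, respectively, from their
least common ancestor $x$. For $1\leq i\leq k-1$,
\[
f_i(u)\cap f_i(v)=\emptyset\quad\Longleftrightarrow\quad
k-\alpha\leq i\leq\beta-1.
\]
\end{lemma}
\begin{proof}
Put $y=p^{k-1-i}(u)$ and $z=p^i(v)$. Since $u\in f_i(u)$, $v\in f_i(v)$ and
$u<v$, the two intervals are disjoint exactly when $t(y)<s(z)$.

If $k-1-i<\alpha$ and $i<\beta$, then $y$ and $z$ lie in the subtrees of
different children of $x$. Their blocks are disjoint and contain $u$ and $v$,
respectively, so $t(y)<s(z)$. Otherwise $y$ or $z$ is a common ancestor of $u$
and $v$. Then $t(y)\geq v\geq s(z)$ or $t(y)\geq u\geq s(z)$, respectively.
\qed
\end{proof}

\begin{theorem}\label{upper}
For $k\geq 2$, every $k$-leaf power $G$ satisfies $\boxi(G)\leq k-1$.
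\end{theorem}
\begin{proof}
We check that $f$ represents $G$. Let $u,v,x,\alpha,\beta$ be as in Lemma
\ref{disjoint}, so that $\alpha,\beta\geq 1$ and $d(u,v)=\alpha+\beta$. If
$f(u)$ and $f(v)$ are disjoint, the lemma gives $k-\alpha\leq\beta-1$, that is,
$d(u,v)>k$.

Conversely, let $\alpha+\beta>k$. If $v$ were a child of $x$, then the earlier
leaf $u$ would be one too, by our order of traversal, and we would have
$\alpha+\beta=2\leq k$. Hence $\beta\geq 2$. The index $i=\min\{\beta,k\}-1$
therefore satisfies $1\leq i\leq k-1$ and $k-\alpha\leq i\leq\beta-1$. By the
lemma, $f(u)$ and $f(v)$ are disjoint.
\qed
\end{proof}

\begin{corollary}\label{treeupper}
For $k\geq 1$, every tree $T$ satisfies $\boxi(T^k)\leq k+1$.
\end{corollary}
\begin{proof}
Combine Lemma \ref{pendant} with Theorem \ref{upper}.
\qed
\end{proof}

\subsection{Tightness of the bound}
Fix $k\geq 1$ and put $n=k+1$. Let $S$ be the tree made of $2k^2 4^k+1$ paths
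of length $n$, called \emph{legs}, which share one end, the \emph{centre}, and
are otherwise disjoint. For a leg $a$ and $0\leq i\leq n$, let $a_i$ be the
vertex of $a$ at distance $i$ from the centre. For all legs $a$ and $b$,
\begin{align}
d(a_i,a_j)&\leq k &&\text{if } i,j\geq 1,\label{same}\\
d(a_i,b_j)&\leq i+j, &&\text{with equality if } a\neq b.\label{cross}
\end{align}

\begin{lemma}\label{lower}
The graph $S^k$ has no $k$-box representation.
\end{lemma}
\begin{proof}
Suppose that $f$ is one, and write $u<_\sigma v$ for $f(u)<_\sigma f(v)$. The
boxes of two vertices, distinct or not, meet exactly when their distance is at
most $k$. So Lemma \ref{order} and (\ref{same}) give the following rule for
every leg $b$ and all vertices $u,v$:
\begin{equation}\label{rule}
\text{if } u<_\sigma b_i \text{ and } b_j<_\sigma v \text{ with } i,j\geq 1,
\text{ then } d(u,v)>k.
\end{equation}

For a leg $a$ and $1\leq i\leq n$, define the set of directions
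\[
U_i(a)=\{\sigma \mid a_j<_\sigma c_{n-j}
\text{ for some leg $c$ and some $j$ with } i\leq j\leq n\}.
\]
These sets form a chain $U_1(a)\supseteq\cdots\supseteq U_{k+1}(a)$. The last
set is nonempty, because $a_n$ is at distance $n>k$ from the centre. There are
only $2k$ directions, so one of the $k$ steps of the chain loses at most one
direction. We can thus give $a$ a \emph{label} $(i,\sigma,U)$, where
$1\leq i\leq k$ and $\sigma$ is a direction, such that
\[
U_{i+1}(a)=U\qquad\text{and}\qquad U_i(a)\subseteq U\cup\{\sigma\}.
\]
There are at most $k\cdot 2k\cdot 2^{2k}$ labels, so two distinct legs $a$ and
$b$ have the same label $(i,\sigma,U)$.

By (\ref{cross}) we have $d(a_i,b_{n-i})=n>k$, so $a_i<_\tau b_{n-i}$ for some
direction $\tau$. By definition, $\tau\in U_i(a)\subseteq U\cup\{\sigma\}$.
Suppose that $\tau\in U=U_{i+1}(b)$. Then $b_j<_\tau c_{n-j}$ for some leg $c$
and some $j>i$. Rule (\ref{rule}) gives $d(a_i,c_{n-j})>k$, whereas
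(\ref{cross}) gives $d(a_i,c_{n-j})\leq i+n-j\leq k$. Hence $\tau\notin U$, and
so $\tau=\sigma$.

The same argument applies with $a$ and $b$ exchanged. Therefore
\[
a_i<_\sigma b_{n-i}\qquad\text{and}\qquad b_i<_\sigma a_{n-i}.
\]
Since $i\geq 1$ and $n-i\geq 1$, rule (\ref{rule}) gives $d(a_i,a_{n-i})>k$,
which contradicts (\ref{same}).
\qed
\end{proof}

Lemma \ref{lower} and Corollary \ref{treeupper} together determine the boxicity
of $S^k$.

\begin{theorem}\label{treetight}
For every $k\geq 1$, there is a tree $S$ with $\boxi(S^k)=k+1$.
\end{theorem}

\begin{corollary}\label{tight}
For every $k\geq 2$, some $k$-leaf power has boxicity exactly $k-1$.
\end{corollary}
\begin{proof}
The 2-leaf power of a path of length 3 consists of two isolated vertices and
has boxicity 1. For $k\geq 3$, Theorem \ref{treetight} provides a tree $S$ with
$\boxi(S^{k-2})=k-1$, and $S^{k-2}$ is a $k$-leaf power by Lemma \ref{pendant}.
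\qed
\end{proof}

\end{document}
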